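\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{{\bf M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\begin{document}
\title[Unitary equivalence to a complex symmetric matrix]{Unitary equivalence to a complex symmetric matrix: one angle suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square matrix is called \emph{UECSM} when some unitary change of basis makes it symmetric. Using truncated Toeplitz operators, Garcia, Poore, and Tener proved that a $3\times 3$ matrix with distinct eigenvalues is UECSM precisely when the three angles between its eigenvectors agree with those for its adjoint. We give a short proof which uses only the existence of orthonormal bases and which shows that one angle is enough. The same method gives a direct classification of the $4\times 4$ nilpotent UECSMs and corrects one case of the known list.
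\end{abstract}

\maketitle

\section{Introduction}

In the terminology of \cite{Tener}, a matrix $T\in\M_n(\C)$ is \emph{UECSM} (unitarily equivalent to a complex symmetric matrix) if $UTU^*$ equals its own transpose for some unitary $U$. We regard vectors as columns, write $\inner{u,v}=v^*u$, and let $\overline{u}$ denote the entrywise conjugate of $u$.

The Jordan form does not determine whether a matrix is UECSM. For instance, the matrices
\begin{equation}\label{eq-Family}
\begin{pmatrix}0&7&0\\0&1&t\\0&0&6\end{pmatrix},\qquad t>0,
\end{equation}
several of which appear in \cite{BG}, are all similar, yet only $t=5$ gives a UECSM. As we shall see, the reason lies in the angle between a single pair of eigenvectors.

Our main purpose is to give an elementary proof of the $3\times3$ angle criterion, which was conjectured by Balayan and Garcia \cite{BG} and established by Garcia, Poore, and Tener \cite[Thm.~3]{GPT} (Section \ref{SectionAngle}). The proof is self-contained, has no exceptional cases, and uses only one of the three equalities in the criterion. Its one lemma also handles the other result announced in the abstract of \cite{GPT}, the classification of $4\times4$ nilpotent UECSMs (Section \ref{SectionNilpotent}). The general trace criterion \cite[Thm.~1]{GPT} is neither used nor reproved. We end by identifying what changes for the angle criterion in dimension four (Section \ref{SectionFour}).

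\section{The angle criterion for $3\times 3$ matrices}\label{SectionAngle}

Let $T\in\M_n(\C)$ have $n$ distinct eigenvalues $\lambda_1,\ldots,\lambda_n$, and choose unit vectors $x_j$ and $y_j$ with
\begin{equation*}
Tx_j=\lambda_jx_j,\qquad T^*y_j=\overline{\lambda_j}y_j.
\end{equation*}
From $\lambda_j\inner{x_j,y_k}=\inner{Tx_j,y_k}=\lambda_k\inner{x_j,y_k}$ we get $\inner{x_j,y_k}=0$ for $j\neq k$. Since the $x_j$ form a basis, this forces $\inner{x_k,y_k}\neq0$.

Balayan and Garcia showed that if $T$ is UECSM, then
\begin{equation}\label{eq-WAT}
|\inner{x_j,x_k}|=|\inner{y_j,y_k}|
\end{equation}
for all $j<k$. They disproved the converse for $n=4$ and conjectured it for $n=3$ \cite[Thm.~1, Ex.~5, Sec.~6]{BG}. The only proof of the conjecture known to us is the one in \cite{GPT}. It treats orthogonal eigenvectors as a separate case and otherwise derives a determinant identity from \eqref{eq-WAT}. It then invokes a theorem of Garcia, Poore, and Ross \cite[Thm.~5.1]{GPR}, which uses that identity to construct a Blaschke product and to realize $T$ as a truncated Toeplitz operator on the associated model space.

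Our argument is closer to that of \cite[Sec.~4]{BG}, where $T$ is shown to be UECSM if the phases of the $y_j$ can be chosen so that $\inner{x_j,x_k}=\inner{y_k,y_j}$ for \emph{all} $j$ and $k$. When $n=3$, this asks us to match three inner products using two relative phases. The new observation is that the third eigenvector can be ignored. Indeed, $T-\lambda_3I$ is built from $x_1,x_2,y_1,y_2$ alone, and then there is only one inner product to match.

\begin{Theorem}\label{TheoremAngle}
For $T\in\M_3(\C)$ with distinct eigenvalues and unit vectors $x_j,y_j$ as above, the following are equivalent:
\begin{enumerate}
\item $T$ is UECSM,
\item $|\inner{x_j,x_k}|=|\inner{y_j,y_k}|$ for $1\leq j<k\leq3$,
\item $|\inner{x_1,x_2}|=|\inner{y_1,y_2}|$.
\end{enumerate}
\end{Theorem}

The equivalence of (1) and (2) is \cite[Thm.~3]{GPT}. We need one lemma, for which we claim no novelty. For orthonormal families, its first assertion is an interpolation theorem for conjugations due to Zhu and Li \cite[Thm.~2.1]{ZL} (see \cite{Amara} for extensions). Its proof follows the usual construction of an orthonormal basis fixed by a conjugation \cite[Lem.~1]{GP}.

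\begin{Lemma}\label{LemmaReal}
If $x_1,\ldots,x_m,y_1,\ldots,y_m$ are any vectors in $\C^n$ such that
\begin{equation}\label{eq-Gram}
\inner{x_j,x_k}=\inner{y_k,y_j},\qquad \inner{x_j,y_k}=\inner{x_k,y_j}
\end{equation}
for $1\leq j,k\leq m$, then there is a unitary $U$ with $Uy_j=\overline{Ux_j}$ for all $j$. Consequently, $\lambda I+\sum_{j,k}s_{jk}x_jy_k^*$ is UECSM whenever $\lambda\in\C$ and $s_{jk}=s_{kj}$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{LemmaReal}]
Let $V$ be the real span of the vectors $\alpha x_j+\overline{\alpha}y_j$, where $\alpha\in\C$ and $1\leq j\leq m$. The inner product is real on $V$, since \eqref{eq-Gram} gives
\begin{equation*}
\inner{\alpha x_j+\overline{\alpha}y_j,\ \beta x_k+\overline{\beta}y_k}
=2\Re\big(\alpha\overline{\beta}\inner{x_j,x_k}+\alpha\beta\inner{x_j,y_k}\big).
\end{equation*}
An orthonormal basis of the Euclidean space $V$ is therefore orthonormal in $\C^n$. Let $U$ be a unitary which sends it to standard basis vectors, so that $UV\subseteq\R^n$. Then $Ux_j+Uy_j$ and $i(Ux_j-Uy_j)$ are real vectors, which says that $Uy_j=\overline{Ux_j}$. Finally,
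\begin{equation*}
U\Big(\lambda I+\sum_{j,k}s_{jk}x_jy_k^*\Big)U^*=\lambda I+\sum_{j,k}s_{jk}(Ux_j)(Ux_k)^t
\end{equation*}
is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremAngle}]
$(1)\Rightarrow(2)$ Since (2) is unitarily invariant, we may take $T=T^t$. Then $T^*\overline{x_j}=\overline{Tx_j}=\overline{\lambda_j}\,\overline{x_j}$, so $y_j$ is a unimodular multiple of $\overline{x_j}$ and (2) follows.
\smallskip

\noindent$(2)\Rightarrow(3)$ This is trivial.
\smallskip

\noindent$(3)\Rightarrow(1)$ Multiply $y_2$ by a unimodular constant so that $\inner{x_1,x_2}=\inner{y_2,y_1}$. Since all of the vectors have norm one and $\inner{x_1,y_2}=0=\inner{x_2,y_1}$, condition \eqref{eq-Gram} holds with $m=2$. Moreover,
\begin{equation*}
T=\lambda_3I+\frac{\lambda_1-\lambda_3}{\inner{x_1,y_1}}\,x_1y_1^*+\frac{\lambda_2-\lambda_3}{\inner{x_2,y_2}}\,x_2y_2^*,
\end{equation*}
as one sees by applying each side to $x_1,x_2,x_3$. By Lemma \ref{LemmaReal}, $T$ is UECSM.
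\end{proof}

\begin{Example}
For the matrix \eqref{eq-Family}, take $\lambda_1=0$ and $\lambda_2=1$. The vectors $x_1,x_2,y_1,y_2$ are multiples of $(1,0,0)$, $(7,1,0)$, $(6,-42,7t)$, and $(0,5,-t)$, respectively. Thus (3) reads
\begin{equation*}
\frac{49}{50}=\frac{49(30+t^2)^2}{(1800+49t^2)(25+t^2)}.
\end{equation*}
This reduces to $t^4=25t^2$, whose only positive solution is $t=5$.
\end{Example}

The determinant criterion of \cite[Thm.~5.1]{GPR}, on which the earlier proof rests, now follows as well. This supplies the direct proof whose absence is noted in \cite[Sec.~4]{GPT}, and it does not require the assumption $\inner{x_j,x_k}\neq0$ made there.

\begin{Corollary}
In the setting of Theorem \ref{TheoremAngle}, let $X=(x_1|x_2|x_3)$. Then $T$ is UECSM if and only if
\begin{equation}\label{eq-Det}
\det X^*X=(1-|\inner{x_1,x_2}|^2)(1-|\inner{x_2,x_3}|^2)(1-|\inner{x_3,x_1}|^2).
\end{equation}
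\end{Corollary}

\begin{proof}
The columns of $(X^*)^{-1}$ are nonzero multiples of $y_1,y_2,y_3$, and their Gram matrix is $H=(h_{jk})=(X^*X)^{-1}$. Put $\Delta=\det X^*X$. The cofactor formula for the inverse, applied to $X^*X$ and to $H$, gives
\begin{equation*}
h_{11}=\frac{1-|\inner{x_2,x_3}|^2}{\Delta},\quad
h_{22}=\frac{1-|\inner{x_3,x_1}|^2}{\Delta},\quad
h_{11}h_{22}-|h_{12}|^2=\frac1\Delta.
\end{equation*}
Hence
\begin{equation*}
1-|\inner{y_1,y_2}|^2=1-\frac{|h_{12}|^2}{h_{11}h_{22}}
=\frac{\Delta}{(1-|\inner{x_2,x_3}|^2)(1-|\inner{x_3,x_1}|^2)},
\end{equation*}
so \eqref{eq-Det} is equivalent to condition (3) of Theorem \ref{TheoremAngle}.
\end{proof}

\section{A second application: $4\times4$ nilpotent matrices}\label{SectionNilpotent}

Up to unitary equivalence, a $4\times4$ nilpotent matrix has the form
\begin{equation}\label{eq-Nilpotent}
T=(t_{jk})=\begin{pmatrix}0&a&b&c\\0&0&d&e\\0&0&0&f\\0&0&0&0\end{pmatrix},
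\quad\text{with}\quad
T^2=\begin{pmatrix}0&0&ad&ae+bf\\0&0&0&df\\0&0&0&0\\0&0&0&0\end{pmatrix}.
\end{equation}
In \cite[Sec.~3]{GPT}, these matrices are studied by expanding seven traces, whose vanishing characterizes UECSMs by theorems of Djokovi\'c \cite{Djokovic} and of Garcia and Tener \cite{GT}. We use Lemma \ref{LemmaReal} instead. In this section the $x_j$ and $y_j$ need not be eigenvectors, and $\eps_1,\ldots,\eps_4$ is the standard basis. Note that $T^3=0$ if and only if $adf=0$.

\subsection{The case $T^2=0$}
Here $T$ is always UECSM, a result of Garcia and Wogen \cite[Cor.~4]{GW}. To see this, take a singular value decomposition $T=\sum_js_jx_jy_j^*$, in which the $x_j$ and the $y_j$ are orthonormal bases of $\ran T$ and $(\ker T)^\perp$, respectively. These subspaces are orthogonal, so Lemma \ref{LemmaReal} applies.

\subsection{The case $T^2\neq0$ and $T^3=0$}
The Jordan blocks of $T$ have sizes three and one. Hence $T^2=sx_1y_1^*$ for some $s>0$ and unit vectors $x_1,y_1$, and $T$ maps $\ker T^2=y_1^\perp$ into $\ran T^2=\C x_1$. We claim that $T$ is UECSM if and only if
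\begin{equation}\label{eq-Norms}
\norm{Ty_1}=\norm{T^*x_1}.
\end{equation}
After multiplication by $s$, this says that $T^2T^*$ and $T^*T^2$ have the same Frobenius norm. That property is unitarily invariant, and it holds when $T=T^t$ because the two products are then transposes of each other. Thus \eqref{eq-Norms} is necessary.

Conversely, suppose that $x_2=Ty_1$ and $y_2=T^*x_1$ have the same norm. By the definition of the adjoint, $\inner{x_1,x_2}=\inner{y_2,y_1}$. Since $T^3=0$, we have $Tx_1=T^*y_1=0$, and so $\inner{x_1,y_2}=0=\inner{x_2,y_1}$. This verifies \eqref{eq-Gram}. Expanding $(I-x_1x_1^*)T(I-y_1y_1^*)=0$ gives
\begin{equation*}
T=x_1y_2^*+x_2y_1^*-\inner{x_2,x_1}x_1y_1^*,
\end{equation*}
which is UECSM by Lemma \ref{LemmaReal}.

\subsection{The case $T^3\neq0$}
We claim that $T$ is UECSM if and only if
\begin{equation}\label{eq-Phase}
(f,e)=\omega(a,b)\quad\text{for some unimodular }\omega.
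\end{equation}
If $T$ is UECSM, then $T$ and $T^t$ are unitarily equivalent to the same symmetric matrix, so $T^t=W^*TW$ for some unitary $W$. For each $k$, the matrix $W$ carries $\ker(T^t)^k=\spn\{\eps_{5-k},\ldots,\eps_4\}$ onto $\ker T^k=\spn\{\eps_1,\ldots,\eps_k\}$. It follows that $W\eps_{5-k}=\omega_k\eps_k$ with $|\omega_k|=1$, and hence that
\begin{equation*}
t_{5-k,5-j}=\overline{\omega_j}\omega_kt_{jk}.
\end{equation*}
Since $d\neq0$, the choice $(j,k)=(2,3)$ gives $\omega_2=\omega_3$. The choices $(1,2)$ and $(1,3)$ then give \eqref{eq-Phase} with $\omega=\overline{\omega_1}\omega_2$.

Conversely, assume \eqref{eq-Phase}. After conjugating by $\diag(\omega,1,1,1)$ we have $a=f$ and $b=e$, so the numbers $s_{jk}=t_{j,5-k}$ satisfy $s_{jk}=s_{kj}$. Now apply Lemma \ref{LemmaReal} with $x_j=\eps_j$ and $y_j=\eps_{5-j}$. This direction does not use $T^3\neq0$.
\medskip

Collecting the three cases, we arrive at the classification.

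\begin{Theorem}\label{TheoremNilpotent}
The matrix $T$ in \eqref{eq-Nilpotent} is UECSM exactly when one or more of the following holds:
\begin{enumerate}
\item $d=0$ and $ae+bf=0$,
\item $d=0$ and $|a|^2+|b|^2=|e|^2+|f|^2$,
\item $a=f=0$,
\item $a=0$ and $(|b|^2+|d|^2)^2+|b\overline{c}+d\overline{e}|^2=(|b|^2+|d|^2)(|c|^2+|e|^2+|f|^2)$,
\item $f=0$ and $(|d|^2+|e|^2)^2+|b\overline{d}+c\overline{e}|^2=(|d|^2+|e|^2)(|a|^2+|b|^2+|c|^2)$,
\item $(f,e)=\omega(a,b)$ for some unimodular $\omega$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq-Nilpotent}, $T^2=0$ if and only if (1) or (3) holds. Suppose that $T^2\neq0$ and $adf=0$. According as $d=0$, $a=0$, or $f=0$, the vectors $x_1,y_1$ are multiples of
\begin{equation*}
\eps_1,\ \eps_4,\qquad\text{or}\qquad (b,d,0,0),\ \eps_4,\qquad\text{or}\qquad \eps_1,\ (0,0,\overline{d},\overline{e}),
\end{equation*}
and \eqref{eq-Norms} becomes (2), (4), or (5), respectively. Lastly, (6) is always sufficient, and it is necessary when $adf\neq0$.
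\end{proof}

\begin{Example}
Conditions (1)--(5) agree with \cite[Thm.~2]{GPT}. In the arXiv version of that paper, however, the sixth condition asks only that $|a|=|f|$ and $|b|=|e|$. This is not enough. If $a=b=d=f=1$, $c=0$, and $e=-1$, then those equalities hold, but $T$ is not UECSM by Theorem \ref{TheoremNilpotent}. As a check, the second trace in \cite[Thm.~1]{GPT}, which vanishes for every UECSM, is here
\begin{equation*}
\tr\big[T(T^2{T^*}^2-{T^*}^2T^2)TT^*\big]=2.
\end{equation*}
\end{Example}

\section{Why dimension three is special}\label{SectionFour}

Let us return to the notation of Section \ref{SectionAngle}. In every dimension,
\begin{equation}\label{eq-Spectral}
T=\lambda_nI+\sum_{j=1}^{n-1}\frac{\lambda_j-\lambda_n}{\inner{x_j,y_j}}\,x_jy_j^*,
\end{equation}
so one eigenvector can always be ignored. There remain $\binom{n-1}{2}$ inner products to match and $n-2$ relative phases to adjust. These counts agree when $n=3$. When $n=4$ we are one phase short, and one more condition appears. It is one of the triple product conditions in the Strong Angle Test of \cite[Thm.~2]{BG}.

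\begin{Corollary}
A matrix $T\in\M_4(\C)$ with distinct eigenvalues is UECSM if and only if \eqref{eq-WAT} holds for $1\leq j<k\leq3$ and
\begin{equation}\label{eq-Triple}
\inner{x_1,x_2}\inner{x_2,x_3}\inner{x_3,x_1}=\inner{y_2,y_1}\inner{y_3,y_2}\inner{y_1,y_3}.
\end{equation}
\end{Corollary}

\begin{proof}
The conditions are unaffected by unitary equivalence, by changes of phase, and by permutations of the indices $1,2,3$. They are necessary, since we may take $y_j=\overline{x_j}$ when $T=T^t$.

For the converse, order the indices so that $|\inner{x_2,x_3}|$ is the smallest of the three moduli. Adjust the phases of $y_2$ and $y_3$ so that $\inner{x_1,x_k}=\inner{y_k,y_1}$ for $k=2,3$. Then $\inner{x_2,x_3}=\inner{y_3,y_2}$ as well, by \eqref{eq-WAT} if $\inner{x_2,x_3}=0$ and by cancellation in \eqref{eq-Triple} otherwise. Thus Lemma \ref{LemmaReal} applies to \eqref{eq-Spectral} with $m=3$.
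\end{proof}

The counterexample \cite[Ex.~5]{BG} shows that \eqref{eq-Triple} cannot be omitted.

\end{document}
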